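\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of strong control for\\ spread-out radial measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group of polynomial volume growth with word length $|\cdot|$ and
volume function $V$. Saloff-Coste and Zheng proved that a symmetric probability
measure $\nu(g)\simeq[\phi(|g|)V(|g|)]^{-1}$, where $\phi$ is regularly varying of
positive index, is strongly controlled at an explicit scale $r(n)$. In particular,
$\nu^{(n)}(e)\simeq V(\sqrt{n\log n})^{-1}$ when $\phi(t)=(1+t)^2$. We give a short
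self-contained proof of their theorem. It stays in discrete time, treats all
indices at once, and uses nothing about the group except volume doubling.
\end{abstract}

\noindent{\bf 2020 MSC:} 20F65, 60B15, 60J10 \vspace{.1in}

\noindent{\bf Key words:} Random walk, volume doubling, pseudo-Poincar\'e
inequality, near-diagonal estimates

\section{Introduction}

This note is about random walks with long jumps on groups of polynomial volume
growth. For a symmetric probability measure $\nu$ on a finitely generated group
$G$, let $X_n=X_0\xi_1\cdots\xi_n$, where the $\xi_i$ are independent with law
$\nu$. We write $\mathbf P_x$ when $X_0=x$. Under $\mathbf P_e$, the law of $X_n$
is the convolution power $\nu^{(n)}$.

One would like to find a radius $r(n)$ such that the first $n$ steps of the walk
stay within distance of order $r(n)$, and such that $\nu^{(n)}$ is roughly uniform
on balls of that size. For radial measures with regularly varying tails,
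Saloff-Coste and Zheng \cite{SZ} identified this radius, including at the second
moment threshold. Our purpose is to prove their result by elementary means.

\subsection{Main definitions}

Fix a finite symmetric generating set of $G$, with word length $|\cdot|$. For real
$R\ge0$, set $B(R)=\{g:|g|\le R\}$ and $V(R)=\#B(R)$. The notation $f_1\simeq f_2$
means that $f_1/f_2$ lies between two positive constants. The letters $c,C$ denote
positive constants whose values may change from line to line. The group has
polynomial volume growth if $V(R)\simeq(1+R)^D$ for some $D$. All we need from this
is the doubling property
\begin{equation}\tag{D}\label{D}
V(2R)\le CV(R),\qquad R>0.
\end{equation}

\begin{defin}[{\cite[Definition 1.3]{SZ}}]\label{def-sc}
Let $r$ be an increasing homeomorphism of $(0,\infty)$ and let $\rho=r^{-1}$. The
measure $\nu$ is \emph{strongly $(|\cdot|,r)$-controlled} when both conditions
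below hold.
\begin{enumerate}
\item There are positive constants $C$ and $c(\kappa)$, $\kappa>0$, such that
\[
\frac{c(\kappa)}{V(r(n))}\le\nu^{(2n)}(g)\le\frac{C}{V(r(n))}
\qquad\text{if } n\ge1,\ |g|\le\kappa r(n).
\]
\item There are $\epsilon,\gamma_1>0$ and $\gamma_2\ge1$ such that
\[
\mathbf P_x\Big(\max_{0\le k\le n}|X_k|\le\gamma_2\tau;\ |X_n|\le\tau\Big)\ge\epsilon
\]
whenever $\frac12\rho(\tau/\gamma_1)\le n\le\rho(\tau/\gamma_1)$ and $|x|\le\tau$.
\end{enumerate}
\end{defin}

\subsection{Word-length radial measures}

Let $\phi:[0,\infty)\to[1,\infty)$ be continuous and regularly varying of index
$\beta>0$. The relation between space and time is given by
\begin{equation}\label{rho}
\rho(R)=R^2\Big/\int_0^R\frac{s\,ds}{\phi(s)},\qquad r=\rho^{-1}.
\end{equation}
This formula is to be read near infinity, where the quotient is strictly
increasing and unbounded (see Section \ref{sec-rad}). Thus $\rho$ is any increasing
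homeomorphism of $(0,\infty)$ given by (\ref{rho}) for large $R$. The theorem holds
for every such choice.

\begin{theo}[{Saloff-Coste and Zheng \cite[Theorem 1.5]{SZ}}]\label{th-main}
Let $G$ have polynomial volume growth, and let $\phi$ and $r$ be as above. Every
symmetric probability measure $\nu$ satisfying
\begin{equation}\label{nu}
\nu(g)\simeq\frac1{\phi(|g|)V(|g|)}
\end{equation}
is strongly $(|\cdot|,r)$-controlled.
\end{theo}

\begin{exa}
Take $\phi(t)=(1+t)^\beta$ and $n\ge2$. Then $r(n)$ is of order $n^{1/\beta}$ if
$\beta<2$, of order $(n\log n)^{1/2}$ if $\beta=2$, and of order $n^{1/2}$ if
$\beta>2$. Our estimates hold at odd times too, so in the critical case $\beta=2$
they give $\nu^{(n)}(e)\simeq(n\log n)^{-D/2}$.
\end{exa}

The proof in \cite{SZ} passes to a nilpotent subgroup of finite index by Gromov's
theorem. It obtains a pseudo-Poincar\'e inequality and the upper bound from the
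study of nilpotent groups in \cite{SZnil} and the comparison theorem of \cite{PSC}.
It then bounds the displacement in continuous time, using a logarithmic Sobolev
inequality, Davies' method and Meyer's construction. None of these tools is needed
here. Apart from the spectral theorem, we quote only three textbook limits for
regularly varying functions.

Later work has dealt with parts of the statement, or with other measures. Murugan
and Saloff-Coste proved global two-sided bounds for $\beta<2$ in \cite{MS1}. In
\cite{MS2} they derived the on-diagonal estimate for all $\beta$ from heat kernel
bounds for the nearest neighbor walk. Control for a much larger family of measures
is studied in \cite[Section 5]{CKSWZ}, which builds on \cite{SZnil}. Peres and Zheng
\cite[Lemma 4.1]{PZ} bound the maximal displacement by a Dirichlet eigenvalue,
using a forward and a backward martingale. We use a bound of the same form.

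\subsection{A short guide}

Section \ref{sec-control} confines the walk to a ball. The argument is that an
eigenvalue of a nonnegative matrix cannot exceed its largest row sum.

Section \ref{sec-strong} derives strong control from a pointwise pseudo-Poincar\'e
inequality. One estimate, (\ref{key}), gives both the upper bound and the lower
bound near $e$. Polynomial approximation then extends the lower bound to
$|g|\le\kappa r(n)$ for every $\kappa$. This replaces chaining, and it is the reason
no distinction between values of $\beta$ is needed.

Section \ref{sec-rad} checks the hypotheses for the measures (\ref{nu}), by writing
them, up to constants, as mixtures of uniform measures on balls. The sources of the
individual ideas are given in a remark at the end of each section.

\section{Killed walks, tightness and control}\label{sec-control}

\subsection{Notation and hypotheses}

In this section and the next, $G$ satisfies (\ref{D}), and $\nu$ is a symmetric
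probability measure with $\nu(g)>0$ for all $g$. The function $r$ is an increasing
homeomorphism of $(0,\infty)$ such that
\begin{equation}\tag{R}\label{R}
r(2t)\le Cr(t),\qquad r(\lambda t)\ge c\lambda^{1/2}r(t),\qquad t,\lambda\ge1.
\end{equation}
We also assume the truncated moment bound
\begin{equation}\tag{M}\label{M}
\sum_g\nu(g)\min\Big\{1,\frac{|g|^2}{r(t)^2}\Big\}\le\frac Ct,\qquad t>0.
\end{equation}

Put $W(t)=V(r(t))$. There is a constant $K$ with $W(2t)\le KW(t)$ for all $t>0$.
For $t\ge1$ this follows from (\ref{D}) and (\ref{R}), and for $t<1$ it is trivial
because $W\ge1$. Hence $W(\lambda t)\simeq W(t)$ for each fixed $\lambda>0$.

The operator $Pf(x)=\sum_g\nu(g)f(xg)$ is a self-adjoint contraction of
$\ell^2(G)$, and $P\nu^{(n)}=\nu^{(n+1)}$. Write $\|\cdot\|$ for the $\ell^2$ norm
and set
\[
d_f(g)=\|f(\cdot\,g)-f\|,\qquad
\mathcal E(f)=\langle(I-P)f,f\rangle=\frac12\sum_g\nu(g)d_f(g)^2 .
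\]
By symmetry of $\nu$,
\begin{equation}\label{inner}
\nu^{(2n)}(g)=\langle\nu^{(n)}(\cdot\,g),\nu^{(n)}\rangle .
\end{equation}
So $u(n)=\nu^{(2n)}(e)=\|\nu^{(n)}\|^2$ is non-increasing in $n$, and it is the
maximum of $\nu^{(2n)}$.

\subsection{Control}

\begin{pro}\label{pro-tight}
For every $\epsilon>0$ there is $\gamma>0$ such that, for all $n\ge1$,
\begin{equation}\label{tight}
\mathbf P_e\Big(\max_{0\le k\le n}|X_k|>\gamma r(n)\Big)\le\epsilon .
\end{equation}
Moreover, $u(n)\ge c/W(n)$ for all $n\ge1$.
\end{pro}

\begin{proof}
Let $t>0$ and $R=r(t)$. Let $\theta\ge0$ be the largest eigenvalue of the finite
symmetric matrix $Q=(\nu(x^{-1}y))_{x,y\in B(R)}$. The eigenvalue $\theta^n$ of
$Q^n$ is at most the largest row sum of $Q^n$. By left invariance, this gives
\[
\theta^n\le\max_{x\in B(R)}\mathbf P_x\big(X_0,\dots,X_n\in B(R)\big)
\le\mathbf P_e\Big(\max_{0\le k\le n}|X_k|\le2R\Big).
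\]
To estimate $\theta$, take $f(x)=\max\{R-|x|,0\}$. The difference $f(xg)-f(x)$
vanishes outside a set of $2V(R)$ points, and its modulus is at most
$\min\{R,|g|\}$. Also $\|f\|^2\ge(R/2)^2V(R/2)$. By (\ref{D}) and (\ref{M}),
\[
1-\theta\le\frac{\mathcal E(f)}{\|f\|^2}
\le\frac{4V(R)}{V(R/2)}\sum_g\nu(g)\min\Big\{1,\frac{|g|^2}{R^2}\Big\}\le\frac Ct .
\]
Since $1-\theta^n\le n(1-\theta)$, we have proved
\[
\mathbf P_e\Big(\max_{0\le k\le n}|X_k|>2r(t)\Big)\le\frac{Cn}t .
\]
The choice $t=Cn/\epsilon$, together with (\ref{R}), gives (\ref{tight}). Finally,
(\ref{tight}) with $\epsilon=1/2$ at time $2n$ yields
$1/2\le u(n)V(\gamma r(2n))\le Cu(n)W(n)$.
\end{proof}

\begin{rem}
The displacement bound is a variant of \cite[Lemma 4.1]{PZ}. The comparison between
the top eigenvalue and survival probabilities is classical, and so is the test
function.
\end{rem}

\section{Pseudo-Poincar\'e inequality and strong control}\label{sec-strong}

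\subsection{Bounds near the identity}

Throughout this section we assume, in addition, the pointwise pseudo-Poincar\'e
inequality
\begin{equation}\tag{P}\label{P}
d_f(g)^2\le Ct\,\mathcal E(f)\qquad\text{for all } f\in\ell^2(G),\ t>0,\ |g|\le r(t).
\end{equation}

\begin{pro}\label{pro-near}
There is $\eta\in(0,1]$ such that, for all $n\ge1$,
\begin{align}
\nu^{(n)}(g)&\le C/W(n)\qquad\text{for all } g,\label{upper}\\
\nu^{(n)}(g)&\ge c/W(n)\qquad\text{if } |g|\le r(\eta n).\label{near}
\end{align}
\end{pro}

\begin{proof}
Since $P-\nu(e)I$ has norm at most $1-\nu(e)$, every point $z$ of the spectrum of
$P$ satisfies $1+z\ge2\nu(e)$. Therefore
\[
(1-z)z^{2n}\le\frac{(1-z^2)z^{2n}}{2\nu(e)}\le\frac1{2n\nu(e)} .
\]
For $f=\nu^{(2n)}=P^n\nu^{(n)}$, the spectral theorem gives
$\mathcal E(f)\le Cu(n)/n$, and (\ref{inner}) gives
$d_f(g)^2=2(u(2n)-\nu^{(4n)}(g))$. Apply (\ref{P}) with $t=\epsilon n$. We obtain a
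constant $A$ such that, for all $\epsilon>0$ and $n\ge1$,
\begin{equation}\label{key}
u(2n)-\nu^{(4n)}(g)\le A\epsilon\,u(n)\qquad\text{if } |g|\le r(\epsilon n).
\end{equation}

Averaging (\ref{key}) over $g\in B(r(\epsilon n))$ gives
$u(2n)\le1/W(\epsilon n)+A\epsilon\,u(n)$. With $\epsilon=1/(2AK)$, it follows that
\[
W(2n)u(2n)\le C+\tfrac12W(n)u(n).
\]
Thus $W(n)u(n)$ is bounded along the powers of $2$. It is then bounded for all $n$,
because $u$ is non-increasing and $W$ is doubling. This proves (\ref{upper}), since
$\max\nu^{(n)}$ is non-increasing in $n$ and $\max\nu^{(2n)}=u(n)$.

Together with Proposition \ref{pro-tight}, we now have
$u(n)\simeq1/W(n)\simeq u(2n)$. Fix $\epsilon\in(0,1]$ so small that
$A\epsilon\,u(n)\le u(2n)/2$ for all $n\ge1$. Then (\ref{key}) gives
$\nu^{(4n)}(g)\ge c/W(n)$ for $|g|\le r(\epsilon n)$. For $n\ge4$ we have
$\nu^{(n)}\ge\nu(e)^3\nu^{(4\lfloor n/4\rfloor)}$ and $\lfloor n/4\rfloor\ge n/8$,
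so (\ref{near}) holds with $\eta=\epsilon/8$. The cases $n\le3$ involve finitely
many pairs $(n,g)$, and $\nu^{(n)}(g)>0$ for each of them.
\end{proof}

\subsection{Strong control}

A point at distance $\kappa r(n)$ is covered by (\ref{near}) at time $Mn$, if $M$
is large. To return to time $n$, we approximate a high power of $P$ by a
combination of low powers.

\begin{lem}\label{lem-cheb}
For all integers $N,L\ge1$ there is a real polynomial $q$ of degree at most $L$
such that $|z^N-q(z)|\le N/L^2$ for $z\in[-1,1]$.
\end{lem}

\begin{proof}
Let $S$ be a sum of $N$ independent fair signs, and let $T_j$ be the polynomial of
degree $j$ with $T_j(\cos\alpha)=\cos j\alpha$. From
$(\cos\alpha)^N=\mathbf E\cos(S\alpha)$ we get $z^N=\mathbf E\,T_{|S|}(z)$. Take
$q(z)=\mathbf E[T_{|S|}(z);\,|S|\le L]$. As $|T_j|\le1$ on $[-1,1]$, the error is at
most $\mathbf P(|S|>L)\le N/L^2$.
\end{proof}

\begin{pro}\label{pro-far}
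For every $\kappa>0$ there is $c(\kappa)>0$ such that
$\nu^{(n)}(g)\ge c(\kappa)/W(n)$ whenever $n\ge1$ and $|g|\le\kappa r(n)$.
\end{pro}

\begin{proof}
The constants below may depend on $\kappa$, but not on $n$ or $g$. Since
$\nu^{(n)}>0$ everywhere and balls are finite, it suffices to treat large $n$. Let
$k=\lfloor n/3\rfloor\ge n/5$ and $\Omega=B(r(\eta k))$. For $j\ge0$, set
\[
a(j)=\frac{\langle\mathbf 1_\Omega,P^j\mathbf 1_{g\Omega}\rangle}{\#\Omega}
=\frac1{W(\eta k)}\sum_{x\in\Omega,\ y\in g\Omega}\nu^{(j)}(x^{-1}y).
\]

By (\ref{R}), there is an integer $M$ such that $(2+\kappa)r(n)\le r(\eta Mn/10)$
for all $n\ge1$. In the sum above, $|x^{-1}y|\le(2+\kappa)r(n)$. So (\ref{near})
applies to every term when $Mk/2\le j\le Mk$. For these $j$,
\begin{equation}\label{late}
a(j)\ge c\,W(\eta k)/W(Mk)\ge2\delta,
\end{equation}
where $\delta>0$ is a constant.

Let $L=\lceil M/\delta\rceil$, and let $q(z)=\sum_{i=0}^Lq_iz^i$ be given by Lemma
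\ref{lem-cheb} with $N=ML$. This polynomial does not depend on $n$ or $g$. Assume
$k\ge L$ and put $m=\lfloor k/L\rfloor$, so that $k/2\le Lm\le k$. By the spectral
theorem, $P^{MLm}-q(P^m)$ has operator norm at most $M/L\le\delta$. Since
$\|\mathbf 1_\Omega\|\,\|\mathbf 1_{g\Omega}\|=\#\Omega$, we deduce from
(\ref{late}) that
\[
\sum_{i=0}^Lq_i\,a(im)\ge a(MLm)-\delta\ge\delta .
\]
The numbers $a(im)$ are nonnegative. Hence there is $j\in\{0,\dots,k\}$ with
$a(j)\ge\delta'$, where $\delta'=\delta/\sum_i|q_i|$.

For this $j$, both $k$ and $n-k-j$ lie in $[k,n]$. By (\ref{near}), the functions
$\nu^{(k)}$ and $\nu^{(n-k-j)}$ are at least $c/W(n)$ on $\Omega$. As
$y^{-1}g\in\Omega$ for $y\in g\Omega$, we conclude that
\begin{align*}
\nu^{(n)}(g)&\ge\sum_{x\in\Omega,\ y\in g\Omega}
\nu^{(k)}(x)\,\nu^{(j)}(x^{-1}y)\,\nu^{(n-k-j)}(y^{-1}g)\\
&\ge\frac{c^2\,\delta'\,W(\eta k)}{W(n)^2}\ge\frac{c(\kappa)}{W(n)} .\qedhere
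\end{align*}
\end{proof}

\begin{theo}\label{th-gen}
An everywhere positive symmetric probability measure $\nu$ is strongly
$(|\cdot|,r)$-controlled whenever \emph{(\ref{D})}, \emph{(\ref{R})},
\emph{(\ref{M})} and \emph{(\ref{P})} hold.
\end{theo}

\begin{proof}
Condition 1 of Definition \ref{def-sc} follows from (\ref{upper}) and Proposition
\ref{pro-far} at time $2n$, because $W(2n)\simeq W(n)$.

In condition 2, take $\gamma_1=1$. The constraint on $n$ and $\tau$ then reads
$r(n)\le\tau\le r(2n)$. Fix $\kappa$ with $2r(2n)\le\kappa r(n)$ for all $n\ge1$,
and let $c(\kappa)$ be given by Proposition \ref{pro-far}. For $|x|\le\tau$,
\[
\mathbf P_x(|X_n|\le\tau)=\sum_{y\in B(\tau)}\nu^{(n)}(x^{-1}y)
\ge c(\kappa)\frac{V(\tau)}{W(n)}\ge c(\kappa).
\]
Let $\epsilon=c(\kappa)/2$, let $\gamma$ be as in (\ref{tight}), and set
$\gamma_2=1+\gamma$. Then
\[
\mathbf P_x\Big(\max_{0\le k\le n}|X_k|>\gamma_2\tau\Big)
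\le\mathbf P_e\Big(\max_{0\le k\le n}|X_k|>\gamma r(n)\Big)\le\epsilon .
\]
Subtracting the second estimate from the first gives condition 2.
\end{proof}

\begin{rem}
Inequality (\ref{key}) is a form of the regularity estimate of Hebisch and
Saloff-Coste \cite{HSC}, which is also used in \cite[Theorem 3.2]{SZ}. Averaging it
to get an upper bound is a version of Nash's argument \cite{Nash}. Lemma
\ref{lem-cheb} is a truncation of Carne's formula \cite{Carne}. That formula
normally serves to prove upper bounds, and we do not know of an earlier use of it
like the one in Proposition \ref{pro-far}.

The corresponding step of \cite[Proposition 3.5]{SZ} is done by chaining. A chain
with $M$ links and total duration $n$ covers a distance of order $Mr(n/M)$. In
Theorem \ref{th-main}, this can be made an arbitrarily large multiple of $r(n)$
only when $\beta>1$. For $\beta\le1$, that approach needs an additional estimate
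based on long jumps, such as the one in \cite{MS1}.
\end{rem}

\section{Radial measures}\label{sec-rad}

\subsection{Mixtures of uniform measures}

We return to the setting of Theorem \ref{th-main}. Let $\sigma$ be the measure
$ds/(s\phi(s))$ on $[1,\infty)$. As $R\to\infty$, we have
\begin{gather}
\phi(\lambda R)/\phi(R)\to\lambda^\beta\quad\text{uniformly for }\lambda\in[1,2],
\label{rv1}\\
\phi(R)\,\sigma([R,\infty))\to1/\beta,\label{rv2}\\
\rho(R)/\phi(R)\to\max\{2-\beta,0\}.\label{rv3}
\end{gather}
The first limit is the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}. The
other two are Karamata's theorem \cite[Theorem 1.5.11]{BGT}, except that for
$\beta>2$ the limit (\ref{rv3}) follows directly from $R^2/\phi(R)\to0$.

Differentiating (\ref{rho}) gives
\[
\frac{R\rho'(R)}{\rho(R)}=2-\frac{\rho(R)}{\phi(R)}\longrightarrow\min\{\beta,2\}.
\]
So for large $R$ the left side lies between a positive constant and $2$. This shows
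that the quotient in (\ref{rho}) is eventually strictly increasing and unbounded.
Integrating, it also shows that $r$ satisfies (\ref{R}) for large $t$. After a
change of constants, (\ref{R}) holds for all $t\ge1$.

\begin{lem}\label{lem-mix}
Let $U_s$ be the uniform probability measure on $B(s)$. For $g\in G$ and $R\ge1$,
\begin{equation}\label{mix}
\nu(g)\simeq\int U_s(g)\,\sigma(ds),\qquad
\int\min\Big\{1,\frac{s^2}{R^2}\Big\}\,\sigma(ds)\simeq\frac1{\rho(R)} .
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=\max\{|g|,1\}$. The first integral equals
$\int_\ell^\infty V(s)^{-1}\sigma(ds)$, which lies between
$\sigma([\ell,2\ell])/V(2\ell)$ and $\sigma([\ell,\infty))/V(\ell)$. By (\ref{D}),
(\ref{rv1}) and (\ref{rv2}), both are of order
$[\phi(\ell)V(\ell)]^{-1}\simeq\nu(g)$.

The second integral equals $R^{-2}\int_1^Rs\,ds/\phi(s)+\sigma([R,\infty))$. For
large $R$, the first term is of order $1/\rho(R)$, and the second is at most
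$C/\rho(R)$ by (\ref{rv2}) and (\ref{rv3}). On bounded ranges of $R\ge1$, the
comparison holds by continuity and positivity.
\end{proof}

\subsection{The pseudo-Poincar\'e inequality}

\begin{lem}\label{lem-ball}
For all $f\in\ell^2(G)$, $s,R\ge1$ and $g\in B(R)$,
\[
\min\Big\{1,\frac{s^2}{R^2}\Big\}\,d_f(g)^2\le C\sum_xU_s(x)\,d_f(x)^2 .
\]
\end{lem}

\begin{proof}
The function $d=d_f$ satisfies $d(x^{-1})=d(x)$ and $d(xy)\le d(x)+d(y)$. Let
$|y|\le\lceil s/3\rceil$. For $x\in B(s/3)$, we have
$|xy|\le\lfloor s/3\rfloor+\lceil s/3\rceil\le s$ and
$d(y)^2\le2d(x)^2+2d(xy)^2$. Summing over these $x$ gives
\[
V(s/3)\,d(y)^2\le4\sum_{x\in B(s)}d(x)^2 .
\]
The element $g$ is a product of at most $\lceil3R/s\rceil\le4\max\{1,R/s\}$ such
elements $y$. By subadditivity of $d$, the lemma holds with
$C=64\sup_sV(s)/V(s/3)$, which is finite by (\ref{D}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
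The measure $\nu$ is positive everywhere, and (\ref{D}) and (\ref{R}) hold. By
Theorem \ref{th-gen}, it remains to check (\ref{M}) and (\ref{P}). Let $R=r(t)$.
If $R<1$, then (\ref{M}) is trivial because $t<\rho(1)$, and (\ref{P}) only
concerns $g=e$. Assume $R\ge1$. Since $U_s$ is supported in $B(s)$, (\ref{mix})
gives
\[
\sum_g\nu(g)\min\Big\{1,\frac{|g|^2}{R^2}\Big\}
\le C\int\min\Big\{1,\frac{s^2}{R^2}\Big\}\,\sigma(ds)\le\frac Ct ,
\]
which is (\ref{M}). Next, integrate the inequality of Lemma \ref{lem-ball} against
$\sigma(ds)$. By (\ref{mix}), the result is
\[
\frac{d_f(g)^2}t\le C\sum_x\nu(x)\,d_f(x)^2=2C\,\mathcal E(f),\qquad|g|\le R,
\]
which is (\ref{P}).
\end{proof}

\begin{rem}
Mixtures of uniform measures on balls appear in \cite{BSC} and in the proof of
\cite[Theorem 5.3]{SZ}. For radial power laws on groups, see also the appendix of
\cite{SZiso}. Averaging over factorizations, as in Lemma \ref{lem-ball}, is a known
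device; Saloff-Coste and Zhang use it for indices below $2$ in
\cite[Section 2]{SZhang}. The logarithmic factor at $\beta=2$ comes from adding the
contributions of all scales $s\le R$. Murugan and Saloff-Coste
\cite[Section 2]{MS2} add scales in the same way, with powers of a nearest neighbor
walk in place of the $U_s$.
\end{rem}

\end{document}
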